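\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{definition}{\medskip\noindent{\bf Definition}\;}{\medskip}

\begin{document}

\title{\bf Even-Hole Deletion is Fixed-Parameter Approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of destroying all induced even cycles of an $n$-vertex graph by deleting few vertices. If $k$ deletions suffice, even fractionally, then we find a solution of size $O(k^3)$ in time $k^{O(\log k)}\cdot n^{O(1)}$. Hence the problem has a fixed-parameter approximation algorithm, and even holes have the fractional Erd\H{o}s--P\'osa property with a cubic bound.
\end{abstract}

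\section{Introduction}

A \emph{hole} is an induced cycle on at least four vertices, and a graph is \emph{even-hole-free} if each of its holes has odd length. These graphs include all chordal graphs, and their theory has grown alongside that of perfect graphs \cite{survey}. Conforti et al.~\cite{cckv} gave the first polynomial-time recognition algorithm, and several faster ones have followed \cite{cks,llt}.

Much less is known about graphs that are a few vertices away from the class. Call a vertex set an \emph{even-hole cover} of $G$ if it meets every even hole of $G$, and let $\tau(G)$ be the smallest size of such a set. Computing $\tau(G)$ is NP-hard \cite{ly}. The natural lower bound is the value $\tau^*(G)$ of the linear relaxation, that is, the least total weight of a nonnegative vertex weighting in which every even hole has weight at least $1$. By duality, $\tau^*(G)$ is also the maximum value of a fractional packing of even holes. A family of subgraphs has the \emph{fractional Erd\H{o}s--P\'osa property} if its covering number is bounded by a function of this relaxation.

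For induced cycles, covering problems are sensitive to the lengths allowed. Hitting \emph{all} holes is fixed-parameter tractable \cite{marx}, and holes have the Erd\H{o}s--P\'osa property \cite{kk}. By contrast, making a graph perfect or weakly chordal by vertex deletions is W[2]-hard \cite{heggernes}. For every $\ell\ge5$, holes of length at least $\ell$ fail the Erd\H{o}s--P\'osa property, even when a packing may use each vertex a fixed number of times \cite{kk}. The latter counterexamples are full of $4$-holes, so they say nothing about even holes. To our knowledge, it has been open whether $\tau$ is bounded by any function of $\tau^*$, and whether $\tau$ can be approximated in fixed-parameter time within any function of $\tau$. We answer both questions.

\begin{theorem}[{\bf Main result}]\label{thm:main}
Given an $n$-vertex graph $G$ and a positive integer $k$, in time $k^{O(\log k)}\cdot n^{O(1)}$ we can find either
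\begin{itemize}
\item an even-hole cover of size $O(k^3)$, or
\item a list of $t\ge1$ even holes, repetitions allowed, such that every vertex lies in fewer than $t/k$ of them.
\end{itemize}
\end{theorem}

The second outcome is a fractional packing of value more than $k$, and so it certifies that $\tau^*(G)>k$. Trying $k=1,2,\dots$ in turn gives the following.

\begin{corollary}
Every graph satisfies $\tau=O((\tau^*)^3)$. An even-hole cover within a factor $O(\tau^2)$ of the optimum can be found in time $\tau^{O(\log\tau)}\cdot n^{O(1)}$.
\end{corollary}

We do not settle the two stronger questions, namely whether even holes have the integral Erd\H{o}s--P\'osa property and whether the exact problem is fixed-parameter tractable.

\medskip
\textbf{Related work.} The closest results concern holes with no parity condition. Jansen and Pilipczuk \cite{jp} rounded the linear relaxation of \textsc{chordal deletion} with a loss polynomial in the optimum, and Agrawal et al.~\cite{agrawal} obtained a polylogarithmic ratio. Kim and Kwon \cite{kk} proved an $O(k^2\log k)$ Erd\H{o}s--P\'osa bound for holes. Huynh and Kwon \cite{hk} proved the same bound for holes of length at least six in graphs without $4$-holes.

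Parity has been handled when the cycles need not be induced: even cycles have the Erd\H{o}s--P\'osa property \cite{thomassen}. Recent theorems on pairwise nonadjacent even cycles \cite{ahn} and long holes \cite{czyzewska} delete whole neighborhoods, and hence do not bound the number of deleted vertices.

\medskip
\textbf{Our techniques.} The proofs in \cite{kk,hk} use the fact that a shortest hole nearly preserves distances once a clique of dominating or almost dominating vertices is set aside. This fails for even holes. Take a long even cycle, give every second vertex a new pendant neighbor, and make the new vertices a clique. The cycle is the only even hole and no vertex comes close to dominating it, yet any two of its vertices are at distance at most five.

We therefore measure distances in a subgraph that depends on the hole. Given vertex weights, we select a piece of the hole that is a lightest path in this subgraph, and cut the subgraph at regularly spaced distances, as in region growing \cite{gvy}. Different holes need different subgraphs, and the main task is to bound the number of cuts. We show that a second hole can share much weight with the selected piece, and still escape the cut, only if a single vertex has many neighbors along it. A known theorem on wheels excludes this for holes of the same type, and there are only two types. So the selected pieces of one type are almost disjoint, and there cannot be many of them.

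The study of major vertices and shortcuts of a shortest even hole goes back to the recognition algorithm of Chudnovsky, Kawarabayashi, and Seymour \cite{cks}. To produce the weights we use the doubling method of Clarkson \cite{clarkson} and of Br\"onnimann and Goodrich \cite{bg}.

\medskip
\textbf{Motivation.} Algorithms for a graph class often extend to graphs with a small deletion set, provided that the set is supplied. For example, to find a maximum weight independent set, one guesses its intersection with an even-hole cover and solves the rest in an even-hole-free graph, which takes quasi-polynomial time \cite{cghls}. Theorem~\ref{thm:main} removes the need to supply the cover. On graphs with $\tau\le k$, the total overhead is a factor $2^{O(k^3)}\cdot n^{O(1)}$.

\section{Outline}\label{sec:outline}

This section describes the algorithm and derives Theorem~\ref{thm:main} from two structural statements. We may assume $n\ge4$ and $k\le n$. The algorithm maintains positive integer weights $w$ on $V(G)$, and writes $w(U)$ for the total weight of a set $U$. It repeatedly solves the following problem.

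\medskip
\fbox{\parbox{0.87\linewidth}{
{\sc rounding}: Given $G$, $k$, and $w$, return either
\begin{itemize}
\item an even hole of weight at most $\Lambda=w(V(G))/(2k)$, or
\item an even-hole cover of size $O(k^3)$.
\end{itemize}}}

\paragraph{PHASE 1: Preprocessing.}
Let $X_0$ be the set of vertices of weight more than $\Lambda/10^4$. It has fewer than $2\cdot10^4k$ vertices, and we delete it.

Put $L_j=1.001^j\Lambda$, and let $h=O(\log k)$ be the largest index with $L_h<w(V(G))$. A hole has \emph{level} $j$ if its weight lies in $(L_j,L_{j+1}]$. When working on level $j$ we use the scaled weights $w_j=100w/L_j$. This brings us to the following setting, in which all structural statements are made.

\begin{itemize}
\item $\Gamma$ is a graph whose vertices have weights in $(0,0.01]$.
\item An even hole is \emph{standard} if its weight lies in $(100,100.1]$.
\item A vertex set is \emph{light} if its weight is at most $100$.
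\end{itemize}

\paragraph{PHASE 2: Building frames.}
A \emph{frame} in $\Gamma$ is a standard even hole together with some auxiliary data, defined in Section~\ref{sec:frames}. For now we need only two features. A frame has one of two \emph{types}, and it has a \emph{core}, which is a subpath of its hole of weight between $0.09$ and $0.1$.

\begin{theorem}{\bf [Frames]}\label{thm:frames}
Given a standard even hole $H$ of $\Gamma$, in polynomial time we can find either a frame on $H$ in $\Gamma$ or an even hole of $\Gamma$ lighter than $H$.
\end{theorem}

\paragraph{PHASE 3: Cutting frames.}
Each frame gives a small set whose deletion prevents later frames of the same type from sharing much of its core.

\begin{theorem}{\bf [Cuts]}\label{thm:cuts}
There is a constant $c$ with the following property. Given a frame $F$ in $\Gamma$ with core $C$, and given $\gamma>0$, in polynomial time we can find a set $X$ of at most $w(V(\Gamma))/\gamma$ vertices, the \emph{$\gamma$-cut} of $F$, for which the following holds. Suppose that $F'$ is a frame of the same type in an induced subgraph of $\Gamma-X$, and that its core $C'$ satisfies $w(C\cap C')\ge c\gamma$. Then $\Gamma$ has a light even hole, and one can be found in polynomial time.
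\end{theorem}

For $0\le j\le h$, set
\[
W_j=w_j(V(G))=\frac{200k}{1.001^j},\qquad N_j=\lceil25W_j\rceil,\qquad \gamma_j=\frac{0.09}{cN_j}.
\]
We keep a list $\mathcal F_j$ of frames for each level $j$, and store each frame with its $\gamma_j$-cut. Let $G_j$ be the graph obtained from $G-X_0$ by deleting the cuts currently stored in $\mathcal F_0,\dots,\mathcal F_j$. The procedure is given in Figure~\ref{fig:alg}. It needs only an algorithm that finds some even hole, not a lightest one.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.92\linewidth}{\small
{\bf Algorithm Rounding$(G,k,w)$}

\smallskip
All lists are initially empty.
\begin{enumerate}
\item If $G_h$ is even-hole-free, {\bf return} $V(G)\setminus V(G_h)$. Otherwise let $H$ be an even hole of $G_h$.
\item If $w(H)\le\Lambda$, {\bf return} $H$. Otherwise let $j$ be the level of $H$.
\item Apply Theorem~\ref{thm:frames} to $H$ in $G_j$ with weights $w_j$. If it gives a lighter even hole, call that hole $H$ and go to step 2. Otherwise it gives a frame $F'$ with core $C'$.
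\item Suppose that some $F\in\mathcal F_j$ has the same type as $F'$, and that its core $C$ satisfies $w_j(C\cap C')\ge c\gamma_j$. Then let $H$ be the light even hole given by Theorem~\ref{thm:cuts}, and go to step 2.
\item Append $F'$ and its $\gamma_j$-cut to $\mathcal F_j$, empty all lists $\mathcal F_i$ with $i>j$, and go to step 1.
\end{enumerate}}}
\caption{The algorithm for \textsc{rounding}}\label{fig:alg}
\end{figure}

\paragraph{Theorem 1.1 (restated).}
In time $k^{O(\log k)}\cdot n^{O(1)}$ we can find either an even-hole cover of size $O(k^3)$, or a list of $t\ge1$ even holes such that every vertex lies in fewer than $t/k$ of them.

\begin{proof}
We first analyze one call of the procedure in Figure~\ref{fig:alg}.

\begin{claim}
In step 3 the hole $H$ lies in $G_j$, and in step 4 Theorem~\ref{thm:cuts} is applicable.
\end{claim}
\begin{proof}
We have $G_h\subseteq\dots\subseteq G_0$ at all times, so a hole produced by step 1 or step 3 lies in the graph of its own level.

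Consider a frame $F\in\mathcal F_j$, and let $\Gamma$ be the graph in which it was built. Since $F$ was appended, the lists below $\mathcal F_j$ have not changed and $\mathcal F_j$ has only grown; otherwise $F$ would have been discarded. Hence the current $G_j$ is an induced subgraph of $\Gamma$ minus the cut of $F$, as Theorem~\ref{thm:cuts} requires. Moreover, $\Gamma$ avoids $X_0$ and all cuts currently stored on levels below $j$. The hole produced by step 4 lies in $\Gamma$ and has $w$-weight at most $L_j$. So it is either returned in step 2 or lies in the graph of its own level.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

\begin{claim}\label{claim:count}
The list $\mathcal F_j$ always has fewer than $N_j$ frames of each type.
\end{claim}
\begin{proof}
By step 4, the cores of two frames of the same type share $w_j$-weight less than $c\gamma_j=0.09/N_j$. The union of $N_j$ such cores would have weight at least
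\[
0.09N_j-\binom{N_j}{2}\frac{0.09}{N_j}\ge0.045N_j>W_j,
\]
which is impossible.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

Note that $W_j>100$ for $j\le h$, so $N_j=O(W_j)$. A set returned in step 1 is an even-hole cover, and its size is at most
\[
|X_0|+\sum_{j=0}^h 2N_j\frac{W_j}{\gamma_j}=O(k)+O\Big(\sum_{j=0}^hW_j^3\Big)=O(k^3).
\]
Each execution of step 5 increases the vector $(|\mathcal F_0|,\dots,|\mathcal F_h|)$ lexicographically. By Claim~\ref{claim:count}, step 5 is executed at most $\prod_j2N_j=k^{O(\log k)}$ times. Between two such executions the integer $w(H)$ strictly decreases each time we go back to step 2. Thus a call takes time $k^{O(\log k)}$ times a polynomial in $n$ and $w(V(G))$.

Now start with all weights equal to $1$, and let $t=\lceil6k\ln n\rceil$. Call the procedure up to $t$ times. If it returns a cover, we are done. If it returns a hole, record the hole and double the weights of its vertices. Each doubling multiplies the total weight by at most $1+1/(2k)$, so throughout
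\[
w(V(G))\le n\,e^{t/(2k)}\le e^{2t/(3k)}\le2n^4.
\]
This gives the running time. Suppose that $t$ holes are recorded. A vertex lying in $s$ of them has weight $2^s\le e^{2t/(3k)}<2^{t/k}$, and hence $s<t/k$.
\end{proof}

It remains to prove Theorems~\ref{thm:frames} and~\ref{thm:cuts}. Section~\ref{sec:pre} collects the tools we need, and Section~\ref{sec:shortcuts} studies light paths between distant parts of an even hole. Sections~\ref{sec:frames} and~\ref{sec:cuts} prove the two theorems, and Section~\ref{sec:remarks} lists the remaining questions.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. A \emph{path} always means an induced path, and its \emph{length} is its number of edges. We identify paths and holes with their vertex sets. The closed neighborhood of a vertex or set $U$ is denoted by $N[U]$, and $N(U)=N[U]\setminus U$. Two sets \emph{touch} if they intersect or an edge joins them; otherwise they are \emph{anticomplete}.

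We use two known results.

\begin{theorem}[\cite{llt}]\label{thm:detect}
One can decide in $O(n^9)$ time whether an $n$-vertex graph has an even hole.
\end{theorem}

By deleting vertices for as long as an even hole survives, we can also find one in polynomial time. Whenever a proof below assumes that a light set contains no even hole, or shows that it contains one, the set is given explicitly. Applying Theorem~\ref{thm:detect} to these sets makes the proofs algorithmic, and we do not repeat this remark.

The second result is a weak form of the star cutset theorem for wheels \cite{achrs,dsv}.

\begin{theorem}[{see \cite[Lemma 4.4]{acv}}]\label{thm:wheel}
Let $D$ be a hole of an even-hole-free graph $G$, and let $x\notin D$ have at least four neighbors in $D$. Then distinct components of $D-N(x)$ lie in distinct components of $G-N[x]$.
\end{theorem}

The cited lemma applies to a proper, non-universal wheel $(D,x)$ in a $C_4$-free odd-signable graph. It separates the interior of any long sector from all other non-neighbors of $x$ on $D$ by a subset of $N[x]$. Even-hole-free graphs are $C_4$-free and odd-signable, and a wheel with at least four spokes is proper. For a universal wheel there is nothing to prove.

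\begin{proposition}\label{prop:theta}
Let $u,v$ be nonadjacent vertices, and let $S_1,S_2,S_3$ be pairwise anticomplete connected sets avoiding $u$ and $v$. If each $S_i$ contains a neighbor of $u$ and a neighbor of $v$, then $\{u,v\}\cup S_1\cup S_2\cup S_3$ contains an even hole.
\end{proposition}
\begin{proof}
For each $i$, take a $u$-$v$ path with interior in $S_i$. Two of the three paths have lengths of the same parity, and together they form an even hole.
\end{proof}

Let $Q$ be a path, and let $y\notin Q$ have a neighbor in $Q$. The \emph{hull} of $y$ in $Q$ is the shortest subpath of $Q$ that contains all these neighbors. Its length is the \emph{width} of $y$ in $Q$.

\begin{lemma}\label{lem:hulls}
In an even-hole-free graph, let $Q$ be a path, and let $y_1,\dots,y_r$ be pairwise nonadjacent vertices outside $Q$, each with a neighbor in $Q$. Suppose that every two of them are joined by a path whose interior is anticomplete to $Q$, and that no vertex of $Q$ is adjacent to seven of them. Then at least $r/7$ of them have pairwise disjoint hulls in $Q$.
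\end{lemma}
\begin{proof}
Fix $q\in Q$. Suppose that $y_i$ and $y_j$ both have neighbors on both sides of $q$ in $Q$. Then Proposition~\ref{prop:theta} applies to the two components of $Q-q$ and the interior of the given $y_i$-$y_j$ path, which is impossible. So at most one $y_i$ has neighbors on both sides of $q$, and at most six are adjacent to $q$. Hence $q$ lies in at most seven hulls. Intervals covering each point at most seven times can be partitioned into seven families of pairwise disjoint intervals.
\end{proof}

\section{Shortcuts}\label{sec:shortcuts}

From now on, $\Gamma$ is weighted as in Phase 1, and $H$ is a standard even hole of $\Gamma$. This section shows that many anticomplete shortcuts between the same two parts of $H$ must share a neighbor on $H$, unless there is a light even hole.

List the vertices of $H$ in cyclic order. Put a vertex in the $i$th \emph{cell} if the total weight of this vertex and its predecessors lies in $\big((i-1)w(H)/100,\ i\,w(H)/100\big]$. This divides $H$ into $100$ paths, each of weight between $0.99$ and $1.02$. Cells that are not cyclically consecutive are anticomplete. An \emph{arc} is a path of $H$ made of consecutive cells, and $\|I\|$ denotes the number of cells in an arc $I$.

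A vertex outside $H$ is \emph{major} if it has neighbors in three pairwise nonconsecutive cells.

\begin{proposition}\label{prop:major}
If there are more than $\binom{100}{3}$ pairwise nonadjacent major vertices, then $\Gamma$ has a light even hole.
\end{proposition}
\begin{proof}
Two of them have neighbors in the same three pairwise nonconsecutive cells. These two vertices and three cells form a light set, and Proposition~\ref{prop:theta} applies.
\end{proof}

\begin{definition}
A \emph{shape} is a partition $(I,O,J,M)$ of $H$ into four nonempty arcs, occurring in this cyclic order in one of the two directions, such that $\|I\|,\|J\|\le9$ and $\|M\|\le\|O\|$. A \emph{shortcut} of this shape is a path $Y$ disjoint from $H$, possibly a single vertex, such that
\begin{itemize}
\item the first vertex of $Y$ has a neighbor in $I$, and no other vertex of $Y$ does;
\item the last vertex of $Y$ has a neighbor in $J$, and no other vertex of $Y$ does;
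\item $Y$ is anticomplete to $O\cup M$; and
\item $w(Y)\le\|M\|/2$.
\end{itemize}
\end{definition}

There are at most $2\cdot900^2<2\cdot10^6$ shapes, and each has $\|O\|\ge41$.

A shortcut $Y$ determines two holes. Take the neighbor of its first vertex in $I$ closest to $O$, and the neighbor of its last vertex in $J$ closest to $O$. The path of $H$ that joins them through $O$ forms a hole $H_O(Y)$ with $Y$. The hole $H_M(Y)$ is defined in the same way using $M$. Each of the two omits at least $\|M\|$ cells of $H$, so
\begin{equation}\label{eq:light}
w(H_O(Y)),\ w(H_M(Y))\ \le\ 100.1-0.99\|M\|+\|M\|/2\ \le\ 99.61.
\end{equation}

\begin{lemma}\label{lem:ladder}
Let $Y_1,\dots,Y_{99}$ be pairwise anticomplete shortcuts of the same shape and of total weight at most $0.1$. Then either some vertex of $H$ has neighbors in seven of them, or $\Gamma$ has a light even hole.
\end{lemma}
\begin{proof}
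Suppose that neither holds. Let $(I,O,J,M)$ be the shape, and put $U=H\cup\bigcup_iY_i$. The sets $U\setminus O$ and $U\setminus M$ are light, so they contain no even hole.

The first vertices of $Y_i$ and $Y_j$ are joined by a path in $Y_i\cup J\cup Y_j$, and its interior is anticomplete to $I$. Apply Lemma~\ref{lem:hulls} inside $U\setminus O$. It gives $15$ shortcuts whose first vertices have pairwise disjoint hulls in $I$. Applying it symmetrically to their last vertices leaves three that also have pairwise disjoint hulls in $J$. Among these choose $Y_i$ and $Y_j$ whose first vertices have widths of the same parity in $I$.

Number the vertices of $I$ by $0,1,\dots$, starting from the end next to $O$, and do the same for $J$. Let $o$ be the length of the path of $H$ that joins the two vertices numbered $0$ through $O$. For $s\in\{i,j\}$, let $[\alpha_s,\alpha'_s]$ and $[\beta_s,\beta'_s]$ be the hulls of the ends of $Y_s$ in $I$ and $J$, and let $\ell_s=|Y_s|+1$. The holes $H_O(Y_s)$ and $H_M(Y_s)$ are odd. Their lengths give
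\begin{align}
o+\alpha_s+\beta_s+\ell_s&\equiv1\pmod2,\label{eq:O}\\
|H|-o-\alpha'_s-\beta'_s+\ell_s&\equiv1\pmod2.\label{eq:M}
\end{align}
Add \eqref{eq:O} and \eqref{eq:M}. Since $|H|$ is even, $\alpha'_s-\alpha_s\equiv\beta'_s-\beta_s\pmod2$. By the choice of $i$ and $j$, all four widths therefore have the same parity, say $u$.

Let $I'$ be the shortest subpath of $I$ joining the two hulls in $I$, and define $J'$ likewise. Whichever hull comes first, the length of $I'$ is congruent to $\alpha_i+\alpha_j+u$ modulo $2$, and that of $J'$ to $\beta_i+\beta_j+u$. The set $Y_i\cup I'\cup Y_j\cup J'$ is a hole, and by \eqref{eq:O} its length is congruent to
\[
(\ell_i+\alpha_i+\beta_i)+(\ell_j+\alpha_j+\beta_j)+2u\equiv0\pmod2.
\]
This even hole lies in $U\setminus O$, a contradiction.
\end{proof}

\section{Frames}\label{sec:frames}

This section proves Theorem~\ref{thm:frames}. The point is that a shortcut gives us a choice of parity. After we set its neighborhood aside, any lighter replacement for a distant part of $H$ yields a lighter even hole.

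A \emph{window} is an arc $P$ of nine cells. Let $a,b$ be its ends, and let $R$ be a vertex set anticomplete to $P$. Consider the subgraph of $\Gamma$ induced by
\[
\{a,b\}\ \cup\ \big(V(\Gamma)\setminus N[(H\cup R)\setminus P]\big).
\]
It contains $P$. The vertex set of the component containing $P$ is the \emph{zone} of $(P,R)$. No vertex of the zone other than $a$ and $b$ touches $(H\cup R)\setminus P$, which gives the following.

\begin{proposition}\label{prop:replace}
Let $Q$ be an $a$-$b$ path in the zone of $(P,R)$, and let $D$ be a hole with $P\subseteq D\subseteq H\cup R$. Then $(D\setminus P)\cup Q$ is a hole.
\end{proposition}

\begin{definition}
A \emph{frame} on $H$ in $\Gamma$ is a triple $(H,P,R)$ in which $P$ is a window, $P$ is a lightest path between its ends in the zone of $(P,R)$, and one of the following holds.
\begin{itemize}
\item (\emph{plain} type) $H$ has no shortcut in $\Gamma$, and $R=\emptyset$.
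\item (\emph{bridged} type) $R$ is a shortcut of some shape $(I,O,J,M)$, and $P\subseteq O$.
\end{itemize}
\end{definition}

Let $Z$ be the middle cell of $P$. As the \emph{core} of the frame we fix a subpath $C$ of $Z$ of weight between $0.09$ and $0.1$, such that $Z\setminus C$ has weight at least $0.4$ on each side of $C$. It exists because $w(Z)\ge0.99$ and every vertex has weight at most $0.01$. The core of a bridged frame lies on the hole $H_O(R)$.

\paragraph{Theorem 2.1 (restated).}
Given a standard even hole $H$ of $\Gamma$, in polynomial time we can find either a frame on $H$ in $\Gamma$ or an even hole of $\Gamma$ lighter than $H$.

\begin{proof}
For each shape, compute a lightest path from $N(I)$ to $N(J)$ in $\Gamma-(H\cup N[O\cup M])$. As the weights are positive, this path is induced, meets $N(I)$ only in its first vertex, and meets $N(J)$ only in its last. So we can decide whether $H$ has a shortcut, and find one if it does.

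Suppose first that $R$ is a shortcut, of shape $(I,O,J,M)$. By \eqref{eq:light}, the hole $H_O(R)$ is lighter than $H$. If it is even we return it, so assume it is odd. Choose a window $P\subseteq O$, and compute a lightest path $Q$ between its ends in the zone of $(P,R)$. If $w(Q)=w(P)$, then $(H,P,R)$ is a frame. Otherwise replace $P$ by $Q$ in both $H$ and $H_O(R)$. By Proposition~\ref{prop:replace} we get two holes. Both are lighter than $H$ and their parities differ, so one of them is even.

Suppose now that $H$ has no shortcut. Choose windows $P_1$ and $P_2$ with $41$ cells between them on either side. For $i=1,2$, compute a lightest path $Q_i$ between the ends of $P_i$ in the zone of $(P_i,\emptyset)$. If $w(Q_i)=w(P_i)$, then $(H,P_i,\emptyset)$ is a frame. So assume $w(Q_i)<w(P_i)$ for both $i$. Let $Q_i^\circ$ be the interior of $Q_i$; it is anticomplete to $H\setminus P_i$.

We claim that $Q_1^\circ$ and $Q_2^\circ$ are anticomplete. Otherwise their union is connected and touches both windows. Let $Y$ be a minimal connected subset of it that touches both. Then $Y$ is a path, only its first vertex touches $P_1$, and only its last vertex touches $P_2$. No vertex of $Q_1^\circ\cup Q_2^\circ$ touches both windows, so $Y$ has at least two vertices. Its first vertex is not in $P_1$, since then its second vertex would touch $P_1$. Likewise its last vertex is not in $P_2$. Also, $Y$ is anticomplete to $H\setminus(P_1\cup P_2)$, and $w(Y)\le18\cdot1.02<41/2$. Thus $Y$ is a shortcut, a contradiction.

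Consequently, replacing $P_1$ by $Q_1$, replacing $P_2$ by $Q_2$, and making both replacements give three holes lighter than $H$. If the first two are odd, then the third is even.
\end{proof}

\section{Cuts}\label{sec:cuts}

This section proves Theorem~\ref{thm:cuts}. Fix a frame $F=(H,P,R)$ in $\Gamma$. Let $a,b$ be the ends of $P$, let $Z$ be its middle cell, and let $A$ and $C$ be the zone and the core.

\subsection{Distances in the zone}

For $v\in A$, let $d(v)$ be the least weight of an $a$-$v$ path in $\Gamma[A]$, counting both ends. The \emph{span} of $v$ is the real interval $[d(v)-w(v),\,d(v)]$.

\begin{proposition}\label{prop:spans}
The spans of adjacent vertices of $A$ intersect. The spans of the vertices of $P$ tile $[0,w(P)]$ in the order of $P$.
\end{proposition}
\begin{proof}
For adjacent $u$ and $v$ we have $d(v)-w(v)\le d(u)$ and $d(u)-w(u)\le d(v)$. This is the first assertion. The second holds because $P$ is a lightest $a$-$b$ path in $\Gamma[A]$, so each of its initial segments is a lightest path as well.
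\end{proof}

In particular, the spans of a connected set $S\subseteq A$ form an interval of length at most $w(S)$.

\begin{lemma}\label{lem:cut}
For $\gamma>0$, we can find in polynomial time a set $X\subseteq A$ with $|X|\le w(V(\Gamma))/\gamma$ such that $w(S\cap P)<\gamma$ for every connected set $S\subseteq A\setminus X$.
\end{lemma}
\begin{proof}
For $\theta\in[0,\gamma)$, let $X_\theta$ consist of the vertices of $A$ whose spans meet $\theta+\gamma\mathbb Z$. For uniformly random $\theta$, a vertex $v$ belongs to $X_\theta$ with probability at most $w(v)/\gamma$. So some $X_\theta$ has the required size. We can find it because $X_\theta$ changes at no more than $2|A|$ values of $\theta$. Let $X$ be this set.

The spans of a connected set $S\subseteq A\setminus X$ form a closed interval that avoids $\theta+\gamma\mathbb Z$, so its length is less than $\gamma$. The spans of the vertices of $S\cap P$ lie in this interval and have disjoint interiors.
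\end{proof}

We take the set $X$ of Lemma~\ref{lem:cut} as the $\gamma$-cut of $F$.

\subsection{Exits}

A path that avoids the cut can collect much weight from the core only by leaving the zone many times. An \emph{exit} is a path $B$ of weight at most $0.1$ whose first vertex is in $C$, whose last vertex is outside $A$, and whose other vertices are in $A$. Its last vertex is its \emph{tip}.

\begin{lemma}\label{lem:exit}
Let $B$ be an exit with tip $y$.
\begin{enumerate}
\item[(1)] Every vertex of $H\cup R$ that touches $B-y$ belongs to $Z$.
\item[(2)] The tip $y$ is not in $H\cup R$, and it has a neighbor in $(H\cup R)\setminus P$.
\item[(3)] If $y$ has a neighbor in $H\setminus P$, then either $y$ is major or $B$ contains a shortcut.
\end{enumerate}
\end{lemma}
\begin{proof}
The spans of $B-y$ form an interval of length at most $0.1$, and it contains the span of a vertex of $C$. If a vertex of $P$ touches $B-y$, then its span meets this interval. The spans of $P\setminus Z$ are at distance at least $0.4$ from those of $C$. Hence every vertex of $P$ that touches $B-y$ is in $Z$. In particular $a,b\notin B-y$, so $B-y$ is anticomplete to $(H\cup R)\setminus P$. This proves (1).

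By (1), the tip is not in $(H\cup R)\setminus P$, and it is not in $P$ because $P\subseteq A$. It has a neighbor in $A$ but is not itself in $A$, so it belongs to $N[(H\cup R)\setminus P]$. This proves (2).

For (3), assume that $y$ is not major. The cells containing neighbors of $y$ then form one or two maximal runs of consecutive cells, and each run has at most four cells. If there are two runs, take them as $I$ and $J$. Then the single vertex $y$ is a shortcut.

Suppose that there is one run $J$. It contains a cell outside $P$, and such a cell is at cyclic distance at least five from $Z$. So $J$ neither contains $Z$ nor is next to it. Let $z$ be the last vertex of $B-y$ that touches $H$; it exists because $B$ starts in $C$. By (1), the vertices of $H$ that $z$ touches lie in $Z$. If $z$ were in $H$, then it would lie in $Z$, and its successor on $B$ would touch $H$ and hence be $y$. But $y$ has no neighbor in $Z$. Therefore $z\notin H$, and the subpath of $B$ from $z$ to $y$ is a shortcut with $I=Z$.

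In both cases the weight condition holds, since $0.1\le\|M\|/2$.
\end{proof}

Put $m=10^9$.

\begin{lemma}\label{lem:hub}
Let $B_1,\dots,B_m$ be pairwise anticomplete exits of total weight at most $0.1$. Then either $\Gamma$ has a light even hole, or $F$ is bridged and some vertex of $H\cup R$ has neighbors in seven of the exits.
\end{lemma}
\begin{proof}
Assume that $\Gamma$ has no light even hole. The tips are pairwise nonadjacent, so at most $\binom{100}{3}$ of them are major, by Proposition~\ref{prop:major}. If $F$ is plain, then $R=\emptyset$ and there is no shortcut, so Lemma~\ref{lem:exit} makes every tip major. This is impossible, and hence $F$ is bridged.

Suppose, for contradiction, that no vertex of $H\cup R$ has neighbors in seven exits. By Lemma~\ref{lem:ladder}, for each shape at most $98$ exits contain a shortcut of that shape. We have
\[
m>\binom{100}{3}+98\cdot2\cdot10^6+28.
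\]
So by Lemma~\ref{lem:exit} there are $29$ exits whose tips have a neighbor in $R$ and none in $H\setminus P$. We consider only these exits from now on.

Let $(I,O,J,M)$ be the shape of $R$, and let $D=H_M(R)$. As $P\subseteq O$, the hole $D$ is contained in $(H\cup R)\setminus P$, and our tips have no neighbor in $D\setminus R$. By \eqref{eq:light}, the set $D\cup C\cup\bigcup_iB_i$ has weight at most $99.81$. It therefore contains no even hole, and in particular $D$ is odd.

Let $B,B'$ be two of our exits, with tips $y,y'$. The set $C\cup(B-y)\cup(B'-y')$ is connected, and by Lemma~\ref{lem:exit}(1) it is anticomplete to $D$. It contains the interior of a $y$-$y'$ path, which we call $T(y,y')$. Thus Lemma~\ref{lem:hulls} applies to the path $R$ and gives five tips with pairwise disjoint hulls in $R$. Order these hulls along $R$. Among the first, third, and fifth, two have lengths of the same parity. Let $y$ and $y'$ be the corresponding tips. Writing $R=r_1r_2\cdots$, let their hulls be $r_p\cdots r_{p'}$ and $r_q\cdots r_{q'}$, where $p'+2\le q$.

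The path $T(y,y')$ forms a hole with $r_{p'}\cdots r_q$. It forms a second hole with the $r_p$-$r_{q'}$ path of $D$ that avoids $r_{p'+1}$. Modulo $2$, the lengths of these two holes add up to
\[
(q-p')+\big(|D|-(q'-p)\big)=|D|-(p'-p)-(q'-q)\equiv1.
\]
So one of them is even, and it lies in the light set above. This is a contradiction.
\end{proof}

The vertex found in Lemma~\ref{lem:hub} has at most two neighbors in the core of $F$. We now show that it cannot have many neighbors along an overlapping core of another bridged frame.

\paragraph{Theorem 2.2 (restated).}
There is a constant $c$ with the following property. Let $X$ be the $\gamma$-cut of $F$, and let $F'$ be a frame of the same type in an induced subgraph of $\Gamma-X$. If the core $C'$ of $F'$ satisfies $w(C\cap C')\ge c\gamma$, then we can find a light even hole of $\Gamma$ in polynomial time.

\begin{proof}
Let $c=4m+1$. Walk along $C'$ and divide it into consecutive \emph{blocks}, ending a block as soon as its vertices in $C$ have total weight at least $\gamma$. By Lemma~\ref{lem:cut}, each vertex of $C\setminus X$ has weight less than $\gamma$. So a block takes less than $2\gamma$ of the weight of $C\cap C'$, and less than $\gamma$ is left over at the end. Hence there are at least $2m$ blocks.

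Each block is connected and avoids $X$. By Lemma~\ref{lem:cut}, it is not contained in $A$. It has a vertex in $C$ and weight at most $0.1$, so it contains an exit. Choose one exit in each of the first $m$ odd-numbered blocks. These exits are pairwise anticomplete, because $C'$ is an induced path, and their total weight is at most $w(C')\le0.1$. Apply Lemma~\ref{lem:hub}. If it gives a light even hole, we are done. Otherwise $F$ is bridged, and some $x\in H\cup R$ has neighbors in seven odd-numbered blocks.

Between each two successive ones of these seven blocks there is an even-numbered block, and it contains a vertex of $C$. This gives vertices $v_1,\dots,v_6\in C\cap C'$ that alternate along $C'$ with seven neighbors of $x$.

If $x\in R$, then $N[x]$ is disjoint from $C$. If $x\in H$, then $N[x]\cap H$ is a path on three vertices. In either case $N[x]$ contains at most three vertices of $C$, and $C-N[x]$ has at most two components. Hence two vertices $v_i$ and $v_j$ lie in the same component of $C-N[x]$.

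The frame $F'$ is also bridged. By \eqref{eq:light}, its core $C'$ lies on a hole $D'$ of weight at most $99.61$. The vertex $x$ has at least seven neighbors in $D'$, so $x\notin D'$. Both paths of $D'$ between $v_i$ and $v_j$ contain a neighbor of $x$. Thus $v_i$ and $v_j$ lie in different components of $D'-N(x)$, although they are joined in $C-N[x]$. By Theorem~\ref{thm:wheel}, the set $D'\cup C\cup\{x\}$ contains an even hole. This set has weight at most $99.61+0.1+0.01<100$, so the hole is light.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that $\tau=O((\tau^*)^3)$ for even holes, and that a cover of this size can be found in fixed-parameter time. We made no attempt to reduce the constants. The bound cannot be made linear. Subdivide once every edge of an $n$-vertex cubic graph of girth $\Omega(\log n)$. Every cycle becomes an even hole, so $\tau=\Omega(n)$ and $\tau^*=O(n/\log n)$, as in the classical example for cycles \cite{ep}. Is $O(\tau^*\log\tau^*)$ the true order of the gap?

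The factor $k^{O(\log k)}$ in the running time comes only from emptying the higher lists in step 5. If step 1 could always supply a lightest even hole, then no frame would ever be discarded and the algorithm would be polynomial. The algorithm of Cheong and Lu \cite{cl} finds a shortest even hole in an unweighted graph, and we do not know how to derive the weighted case from it.

Two larger questions remain. The first is whether every graph has $k$ vertex-disjoint even holes or an even-hole cover whose size depends only on $k$. By our result, this is now equivalent to bounding $\tau^*$ in terms of the integral packing number. The second is whether a minimum even-hole cover can be found in fixed-parameter time.

\end{document}
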